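\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[Conservation Laws of Parabolic Equations]{The Conservation Laws of Evolutionary Parabolic Equations in Arbitrary Dimension}
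\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I classify the local conservation laws of scalar second-order evolutionary parabolic equations in any number $n$ of space variables. Near a generic point there are contact coordinates in which every conserved density is one fixed density multiplied by a solution of a linear system, in time and $k\le n$ of the space variables. When $k=n$ the equation has an explicit normal form.

It follows that an equation is contact linearizable if and only if it has $\binom{n+2}{2}$ conservation laws with non-zero Wronskian. An analytic equation whose conservation laws depend on functions of $s$ variables, $0<s<n$, is equivalent to a Monge-Amp\`ere equation of degree at most $n-s$. At generic points of an analytic equation, a finite-dimensional space of conservation laws has dimension bounded in terms of $n$. The dimension $(n+1)!$ occurs, and for $n=2$ the possible dimensions are exactly $0,1,\dots,6$ and $\infty$.
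\end{abstract}

\maketitle

\section*{Introduction}
\subsection{Conservation Laws}
This paper classifies the local conservation laws of the evolutionary parabolic equations
\begin{equation}\label{eq:main}
u_t=F(t,x,u,u_i,u_{ij}),\qquad x\in\R^n,\qquad \left(\partial F/\partial u_{ij}\right)>0 .
\end{equation}
A conservation law is given by a density $\rho$, depending on finitely many derivatives of $u$, whose time derivative is a spatial divergence on solutions. It is determined by its \emph{characteristic} $Q$, the variational derivative of $\rho$.

\begin{question}\label{q}
Which spaces of conservation laws occur for \eqref{eq:main}? Which equations have many conservation laws, and how many force an equation to be linear after a change of variables?
\end{question}

For $n=1$ and $F$ independent of $t$, Bryant and Griffiths \cite{BG} showed that the dimension is $0$, $1$, $2$ or $\infty$, and that three conservation laws force linearizability. Popovych and Samoilenko \cite{PS} removed the restriction on $F$. They reduced the equations with two conservation laws to $u_t=D_x^2g(t,x,u)$ by making the two characteristics equal to $1$ and $x$.

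For $n=2$, Clelland \cite{C1,C2} gave a normal form for equations with a conservation law and showed that four conservation laws force quasi-linearity. She found non-linear equations whose conservation laws depend on two functions of one variable, and proved that a larger space forces linearity.

For general $n$, McMillan developed the equivalence problem in \cite{M1}. He used it in \cite{M2} to prove that conservation laws depend on at most second derivatives, and that an equation with a conservation law is of Monge-Amp\`ere type. At the end of \cite{M1} he points to these equations as the candidates for large families of conservation laws. For $n\ge3$ I know of answers to Question~\ref{q} only within special classes, such as Ivanova's for diffusion--convection equations \cite{Iv}.

The main tool here is the \emph{ratio} of two characteristics. Every such ratio turns out to be a function of the $1$-jet, and any two ratios are in involution. Thus the ratios can be used as independent variables, which extends the normalization of \cite{PS} to all dimensions.

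\subsection{Results}
Let $h(r)$ be the dimension of the space of spatial $r$-jets of characteristics at a point. The \emph{rank} is $k=h(1)-1$. The \emph{functional dimension} $s$ is the least integer with $h(r)=O(r^s)$. Precise definitions, including that of a regular point, are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:summary}
Near a regular point of \eqref{eq:main} the following hold.
\begin{enumerate}
\item There are contact coordinates and a density $\rho$ such that the conserved densities are, modulo divergences, exactly the products $\lambda(t,x^1,\dots,x^k)\rho$ for which
\[ \lambda_t+\sum_{a,b\le k}\frac{\partial F}{\partial u_{ab}}\,\lambda_{ab}=0 \]
identically in the jet variables.
\item $k=n$ if and only if the equation is contact equivalent to
\[ u_t=D_iD_j\left(\partial G/\partial u_{ij}\right), \]
where $G$ is a combination of minors of the Hessian with coefficients depending on $t,x,u$.
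\item The equation is contact linearizable if and only if $h(2)=\binom{n+2}2$. Otherwise $h(r)\le\binom{n+r}{n}-\binom{n+r-2}{n}$ for all $r\ge2$, and this bound is sharp.
\item In the analytic category, if $0<s<n$, the equation is contact equivalent to $Qu_t=R$, where $Q$ and $R$ are combinations of Hessian minors of sizes at most $n-s-1$ and $n-s$ respectively.
\item In the analytic category, on an open dense set, the space of conservation laws is either infinite dimensional or of dimension at most an explicit number $N(n)$. Here $N(1)=2$ and $N(2)=6$ are sharp, and the dimension $(n+1)!$ occurs for every $n$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:normal}, I prove (1), and show that every linear system of this shape is the system of conservation laws of some parabolic equation. In Section~\ref{sec:full}, I prove (2) and (3). Statement (3) for $n=1$ is the three-law theorem of \cite{BG,PS}.

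In Section~\ref{sec:infinite}, I prove (4) and give normal forms for the non-linearizable equations of the largest functional dimension, $s=n-1$. These are quasi-linear, as Clelland found for $n=2$. For $n\ge3$, infinitely many conservation laws no longer imply quasi-linearity. In Section~\ref{sec:finite}, I prove (5).

\section{Parabolic Equations and Their Characteristics}\label{sec:prelim}

Everything is local. Sections~\ref{sec:prelim}--\ref{sec:full} are valid in both the smooth and the real analytic category. In Sections~\ref{sec:infinite} and \ref{sec:finite}, equations and conservation laws are real analytic.

\subsection{Definition and Examples}
Let $J^r$ be the space with coordinates $t$, $x^i$ and the \emph{spatial} derivatives $u_I$, $|I|\le r$. Write $p_i=u_i$ and $S=(u_{ij})$. The indices $i,j,l,m$ run from $1$ to $n$ and are summed when repeated.

A differential function is a function on an open subset of some $J^r$. Let $D_i$ be the total derivatives, $\E$ the Euler operator, and $\ell_P=\sum_I P_{u_I}D_I$ the linearization of $P$. The following facts are standard \cite[Chapters 4 and 5]{Ol}.
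\begin{itemize}
\item Locally, $\E(P)=0$ if and only if $P$ is a divergence $D_iX^i$.
\item Locally, $Q=\E(\rho)$ for some $\rho$ if and only if $\ell_Q^*=\ell_Q$. One may take $\rho=(u-u_0)\int_0^1Q[u_0+\tau(u-u_0)]\,\dd\tau$, where $u_0(x)$ is a function with the given jet at the base point.
\item $\E(P_1P_2)=\ell_{P_1}^*P_2+\ell_{P_2}^*P_1$.
\end{itemize}

For $P$ on $J^2$, let $P^{ij}$ be the symmetric matrix such that $P^{ij}\dd u_{ij}$ is the $S$-part of $\dd P$. Then
\begin{equation}\label{eq:adj}
\ell_P^*\varphi=P^{ij}D_iD_j\varphi+\beta^i(P)D_i\varphi+\E(P)\varphi,\qquad \beta^i(P):=2D_jP^{ij}-P_{p_i}.
\end{equation}
Denote by $\partial_\xi P=P^{ij}\xi_i\xi_j$ the derivative in the direction of the rank one matrix $\xi\otimes\xi$. Parabolicity says that $\partial_\xi F>0$ for $\xi\ne0$.

\begin{definition}
Let $D_t=\partial_t+\sum_I(D_IF)\,\partial/\partial u_I$. A \emph{conservation law} of \eqref{eq:main} is a differential function $\rho$, taken modulo divergences, such that $D_t\rho$ is a divergence. Its \emph{characteristic} is $Q=\E(\rho)$.
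\end{definition}

Modulo divergences, $D_t\rho\equiv\partial_t\rho+QF$. So conservation laws are in bijection with the solutions $Q$ of
\begin{equation}\label{eq:det}
\ell_Q^*=\ell_Q,\qquad \partial_tQ+\E(QF)=0 .
\end{equation}
Let $\cC_z$ be the space of germs of solutions at a point $z\in J^\infty$.

\begin{example}
For a linear equation $u_t=Lu+f$, each solution of $\lambda_t+L^*\lambda=0$ is a characteristic. For $u_t=\Delta(u+u^2)$, each harmonic function of $x$ is a characteristic.
\end{example}

\subsection{Monge-Amp\`ere Polynomials}
A \emph{Monge-Amp\`ere polynomial} is a linear combination of the minors $H_{I,J}$ of $S$, including the empty minor $1$. Its coefficients may be functions on $J^1$, and its degree is its degree in $S$. For a polynomial $V$ in $S$, homogeneous of degree $d\ge1$, put
\[ \hat V(\xi^1,\dots,\xi^d)=V\Big(\sum_{\alpha=1}^d\xi^\alpha\otimes\xi^\alpha\Big). \]
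The next lemma is classical (see \cite{Bo}). I include a proof because $\hat V$ is used again later.

\begin{lemma}\label{lem:MA}
A function $V(S)$ is locally a Monge-Amp\`ere polynomial if and only if $\partial_\xi^2V=0$ for all $\xi$. In this case $D_jV^{ij}=0$. If $V$ is moreover homogeneous of degree $d\ge1$, then $\hat V$ is a quadratic form in $\xi^1\wedge\dots\wedge\xi^d$, and $\hat V$ determines $V$.
\end{lemma}

\begin{proof}
Minors are affine along lines of rank one. Conversely, let $\partial_\xi^2V=0$. The symmetric matrices have a basis of matrices $\xi\otimes\xi$, and $V$ is affine in each of the corresponding coordinates. So $V$ is a polynomial, and we may assume that it is homogeneous of degree $d\geq1$.

Then $V(\sum c_\alpha\xi^\alpha\otimes\xi^\alpha)$ is a multiple of $c_1\cdots c_d$. Hence $\hat V=\partial_{\xi^1}\cdots\partial_{\xi^d}V$, and this determines $V$.

Let $\Xi$ be the matrix with columns $\xi^\alpha$. We have $\hat V(\Xi g)=(\det g)^2\hat V(\Xi)$ for $g$ orthogonal and for $g$ diagonal, hence for all $g$. By the first fundamental theorem for $\mathrm{SL}(d)$, $\hat V$ is a quadratic form in the maximal minors of $\Xi$. By the Cauchy--Binet formula $\hat H_{I,J}=\det\Xi_I\det\Xi_J$, so $V$ is a combination of minors.

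Finally, differentiating $V^{ij,lm}\xi_i\xi_j\xi_l\xi_m=0$ in $\xi_i$ gives $V^{ij,lm}\xi_j\xi_l\xi_m=0$. This says that $D_jV^{ij}=V^{ij,lm}u_{jlm}=0$.
\end{proof}

\subsection{Contact Transformations and the Rank}
Let $\theta=\dd u-p_i\,\dd x^i$. Consider a local diffeomorphism of $J^1$ with
\[ \tilde t=T(t),\qquad T'>0,\qquad \tilde\theta=f\theta+g\,\dd t . \]
It prolongs to the jets at which $\kappa=\det(D_i\tilde x^j)\neq0$, and it takes \eqref{eq:main} to $T'\tilde u_{\tilde t}=fF+g$. At fixed time, variations and volume forms transform by $\delta\tilde u=f\,\delta u$ and $\dd\tilde x=\kappa\,\dd x$. Hence the new equation is again parabolic, and characteristics transform by
\begin{equation}\label{eq:transf}
\tilde Q=Q/(f\kappa).
\end{equation}
I call $\tilde t,\tilde x,\tilde u$ \emph{contact coordinates}.

Every contact equivalence between two equations \eqref{eq:main} is of this kind. Indeed, along each solution $\dd t$ spans the kernel of the principal symbol, so $D_i\tilde t=0$ and $\tilde t=T(t)$. The equivalence therefore preserves the characteristic direction $\partial/\partial u_t$ of the hypersurfaces $t=\text{const}$ in $J^1(\R^{n+1},\R)$, and so descends to $J^1$.

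\begin{definition}
Let $h_z(r)$ be the dimension of the space of arrays $(D_IQ(z))_{|I|\le r}$, $Q\in\cC_z$. The point $z$ is \emph{regular} if $h_z(0)=1$ and $h(1)$ is constant near $z$. Its \emph{rank} is then $k=h_z(1)-1$. The \emph{functional dimension} at $z$ is the least integer $s\ge0$ with $h_z(r)=O(r^s)$.
\end{definition}

By \eqref{eq:transf}, the numbers $h_z(r)$ are contact invariants. They are lower semicontinuous in $z$ and are at most $\binom{n+r}{n}$. Consequently the regular points are open and dense in the open set where $h(0)=1$. In the interior of the complement of that set there are no non-trivial conservation laws.

\section{The Normal Form}\label{sec:normal}

\subsection{Ratios of Characteristics}
The first lemma is a form of the main result of \cite{M2}, with a short direct proof.

\begin{lemma}\label{lem:order}
Every characteristic $Q$ is a function on $J^2$, and both $Q$ and $R=QF$ are Monge-Amp\`ere polynomials. Moreover,
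\begin{equation}\label{eq:helm}
Q_{p_i}=D_jQ^{ij},\qquad 2\,\partial_\xi Q\,\partial_\xi F+Q\,\partial_\xi^2F=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:det}, $\partial_tQ+\ell_QF+\ell_F^*Q=0$. Suppose that $Q$ has order at most $N$, where $N\ge3$, and let $q(\xi)=\sum_{|I|=N}Q_{u_I}\xi^I$. In each of $\ell_QF$ and $\ell_F^*Q$ the derivatives of order $N+2$ occur linearly, with symbol $q(\xi)\,\partial_\xi F$. For the second term this uses $N+2>4$. Thus $q=0$, and by induction $Q$ has order at most $2$.

The first order part of $\ell_Q^*=\ell_Q$ is the first equation of \eqref{eq:helm}. The third derivatives in that equation give $\partial_\xi^2Q=0$. The fourth derivatives in $\E(R)=-\partial_tQ$ give $\partial^2_\xi R=0$. Now apply Lemma~\ref{lem:MA}, and expand $\partial_\xi^2(QF)=0$.
\end{proof}

Equations \eqref{eq:det} are polynomial in the derivatives of order three and higher, so $\cC_z$ depends only on the $2$-jet of $z$. Fix a characteristic $Q$ with $Q(z)\ne0$. Call $\lambda$ a \emph{ratio} if $\lambda Q$ is a characteristic. By \eqref{eq:transf}, ratios transform as functions.

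\begin{lemma}\label{lem:ratio}
Every ratio $\lambda$ is a function on $J^1$ and satisfies
\begin{equation}\label{eq:key}
Q\,\lambda_{p_i}=Q^{ij}D_j\lambda .
\end{equation}
Any two ratios $\lambda,\varphi$ are in involution: $\lambda_{p_i}D_i\varphi-\varphi_{p_i}D_i\lambda=0$.
\end{lemma}

\begin{proof}
Write the second equation of \eqref{eq:helm} for $\lambda Q$, and subtract $\lambda$ times the same equation for $Q$. The result is $Q\,\partial_\xi\lambda\,\partial_\xi F=0$, so $\lambda$ is independent of $S$. Treating the first equation of \eqref{eq:helm} in the same way gives \eqref{eq:key}. The last statement follows from \eqref{eq:key} and the symmetry of $Q^{ij}$.
\end{proof}

The expression $\lambda_{p_i}D_i\varphi-\varphi_{p_i}D_i\lambda$ does not depend on $S$. For fixed $t$ it is, up to sign, the symplectic pairing of the restrictions of $\dd\lambda$ and $\dd\varphi$ to $\ker\theta$.

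\subsection{Adapted Coordinates}
From now on $a,b$ run from $1$ to $k$, and $\mu,\nu$ from $k+1$ to $n$. Write $x'=(x^a)$ and $x''=(x^\mu)$. The next lemma is a version of Lie's theorem on functions in involution.

\begin{lemma}\label{lem:lie}
Let $\varphi^1,\dots,\varphi^k$ be functions on $J^1$ in involution, with $(D_i\varphi^a)(z)$ of rank $k$. Then there are contact coordinates near $z$ with $\tilde t=t$ and $\tilde x^a=\varphi^a$.
\end{lemma}

\begin{proof}
Fix $t$. The $2$-jet of $z$ is a Lagrangian plane $\Pi\subset\ker\theta$, on which the $\dd\varphi^a$ are independent. So near $z$ the common kernel $C$ of $\theta$ and the $\dd\varphi^a$ is a coisotropic subspace of codimension $k$ in $\ker\theta$. On the level sets of $(t,\varphi)$ we therefore have $\theta\wedge(\dd\theta)^{n-k}\ne0$ and $\theta\wedge(\dd\theta)^{n-k+1}=0$.

Pfaff's theorem with parameters gives functions $f\neq0$, $v$, $y^\mu$, $q_\mu$, $q_a$ with
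\[ f\theta\equiv \dd v-q_a\,\dd\varphi^a-q_\mu\,\dd y^\mu\pmod{\dd t}. \]
Since $\theta$ is a contact form for each $t$, the functions $t,\varphi,y,v,q$ are coordinates on $J^1$.

It remains to arrange $\kappa(z)\ne0$. The independence of the $\dd\varphi^a$ on $\Pi$ means that $\Pi\cap C^\perp=0$. So $\Pi\cap C$ maps isomorphically onto a Lagrangian plane in $C/C^\perp$. After a partial Legendre transformation in $(y^\mu,q_\mu)$, the $\dd y^\mu$ are independent on this plane. Then $\dd\varphi^a,\dd y^\mu$ are independent on $\Pi$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $P$ be a function on $J^2$ with $\E(P)=0$ and $\E(x^aP)=0$ for $a\le k$. Then $\beta^a(P)=0$, and locally
\[ P=D_aD_bG^{ab}+D_\mu Y^\mu \]
for some differential functions $G^{ab},Y^\mu$. If $k<n$ and $P^{ab}=0$, one may take $G^{ab}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $\E(x^aP)=\beta^a(P)+x^a\E(P)$, so $\beta^a(P)=0$. The adjoint of \eqref{eq:adj} then reads
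\[ \ell_Pw=D_iD_j(P^{ij}w)-D_\mu(\beta^\mu(P)w). \]
Insert this in $P[u]=P[u_0]+\int_0^1\ell_P[u_0+\tau w]\,w\,\dd\tau$, where $w=u-u_0$. The term $P[u_0]$ is a function of $(t,x)$. It can be absorbed in $Y^n$ if $k<n$, and in $G^{11}$ if $k=n$.
\end{proof}

At a regular point $z$ of rank $k$ there are ratios $\varphi^1,\dots,\varphi^k$ with $(D_i\varphi^a)(z)$ of rank $k$. By Lemmas~\ref{lem:ratio} and \ref{lem:lie}, there are contact coordinates near $z$ in which $x^1,\dots,x^k$ are ratios. Call any such coordinates \emph{adapted}.

\begin{theorem}\label{thm:normal}
Let $z$ be a regular point of rank $k$, and $Q$ a characteristic with $Q(z)\ne0$. In adapted coordinates near $z$ the following hold.
\begin{enumerate}
\item $Q=\E(\rho)$, where $Q$ and $\rho$ depend only on $t,x,u,u_\mu,u_{\mu\nu}$.
\item After multiplication by $Q$, the equation takes the form
\begin{equation}\label{eq:normal}
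Qu_t+\partial_t\rho=D_aD_bG^{ab}+D_\mu Y^\mu .
\end{equation}
\item At every point near $z$, the conservation laws are exactly those with density $\lambda\rho$ and characteristic $\lambda Q$, where $\lambda=\lambda(t,x')$ satisfies
\begin{equation}\label{eq:linear}
\lambda_t+F^{ab}\lambda_{ab}=0
\end{equation}
identically in the remaining variables $x'',u,p,S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{eq:key} with $\lambda=x^a$ gives $Q^{ia}=0$, and then \eqref{eq:helm} gives $Q_{p_a}=0$. So $Q$ has the stated dependence, and so does the density $\rho$ given by the homotopy formula. In particular $\E(\lambda\rho)=\lambda Q$ for every $\lambda(t,x')$.

Since $Q$ and $x^aQ$ are characteristics, $P=\partial_t\rho+QF$ satisfies the hypotheses of Lemma~\ref{lem:double}. This proves (1) and (2).

For any function $\lambda(t,x,u)$, the product rule for $\E$, together with \eqref{eq:adj} and $\E(R)=-\partial_tQ$, gives
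\begin{equation}\label{eq:star}
\partial_t(\lambda Q)+\E(\lambda R)=Q\lambda_t+R^{ij}D_iD_j\lambda+\beta^i(R)D_i\lambda+\lambda_uR .
\end{equation}
Taking $\lambda=x^a$ shows that $\beta^a(R)=0$. Also $R^{ab}=QF^{ab}$, since $Q^{ab}=0$. So for $\lambda=\lambda(t,x')$ the right side of \eqref{eq:star} is $Q(\lambda_t+F^{ab}\lambda_{ab})$. It remains to show that every ratio $\lambda$, at any point near $z$, is a function of $(t,x')$.

Suppose that $k<n$. The rank is $k$ throughout a neighborhood, and $1,x^1,\dots,x^k$ are ratios. Hence
\[ 0=D_\mu\lambda=\lambda_{x^\mu}+p_\mu\lambda_u+u_{\mu j}\lambda_{p_j} \]
identically. The coefficients of $u_{\mu j}$ give $\lambda_{p_j}=0$, and then $\lambda_u=\lambda_{x^\mu}=0$.

Suppose that $k=n$. Then $Q$ is independent of $S$, so $\lambda_{p_i}=0$ by \eqref{eq:key}. Now \eqref{eq:star} gives
\[ Q\lambda_t+R^{ij}(\lambda_uu_{ij}+c_{ij})+\lambda_uR=0, \]
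where the $c_{ij}$ are functions on $J^1$. Fix a point of $J^1$, and let $R_d\ne0$ be the top degree part of the polynomial $R$ there. We have $d\ge1$ because $R^{ij}=QF^{ij}\ne0$. By Euler's identity, the degree $d$ part of the last equation is $(d+1)\lambda_uR_d=0$. So $\lambda_u=0$.
\end{proof}

\begin{remark}
The foliation by level sets of $(t,x')$ is canonical, since it is the one defined by $t$ and all the ratios. The proof of the theorem uses parabolicity only through $(F^{ij})\ne0$. So the theorem also holds for second-order evolution equations with degenerate or indefinite symbol.
\end{remark}

\subsection{The Linear Systems That Occur}
Freeze the remaining variables in \eqref{eq:linear} at one value, and subtract the resulting equation from the others. This puts \eqref{eq:linear} in the form
\begin{equation}\label{eq:system}
\lambda_t+A^{ab}\lambda_{ab}=0,\qquad B_\alpha^{ab}\lambda_{ab}=0,
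\end{equation}
where the coefficients depend on $(t,x')$ and $A$ is positive definite. There is no further restriction.

\begin{proposition}\label{prop:realize}
Let $0\le k\le n$, and let $A>0,B_1,\dots,B_e$ be symmetric $k\times k$ matrices of functions of $(t,x')$. The equation
\[ u_t=D_aD_b\Big(A^{ab}u+\sum_{\alpha=1}^eB_\alpha^{ab}u^{\alpha+1}\Big)+\sum_\mu D_\mu(u_\mu+u_\mu^3) \]
is parabolic near $u=0$, and its characteristics are exactly the solutions $\lambda(t,x')$ of \eqref{eq:system}.
\end{proposition}

\begin{proof}
Parabolicity is clear, and $Q=1$ is a characteristic. By \eqref{eq:key}, any characteristic is a function $\lambda(t,x,u)$. Such a function is a characteristic exactly when the right side of \eqref{eq:star} vanishes, with $R=F$.

One computes $\beta^a(F)=0$ and $\beta^\mu(F)=6u_\mu u_{\mu\mu}$ (no sum). The coefficients of $u_{ab}$ and $u_{\mu\mu}$ in \eqref{eq:star} are
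\[ 2\lambda_uF^{ab}\qquad\text{and}\qquad 2\lambda_u(1+3u_\mu^2)+6u_\mu(\lambda_{x^\mu}+u_\mu\lambda_u). \]
So $\lambda_u=\lambda_{x^\mu}=0$. What remains is \eqref{eq:linear}, which splits into \eqref{eq:system} according to the powers of $u$.
\end{proof}

\section{Equations of Full Rank}\label{sec:full}

\subsection{An Explicit Normal Form}
When $k=n$, the equations \eqref{eq:normal} can be parameterized by free functions.

\begin{theorem}\label{thm:full}
A parabolic equation has $h_z(1)=n+1$ if and only if it is contact equivalent near $z$ to
\begin{equation}\label{eq:full}
u_t=D_iD_jG^{ij}=\sum_{I,J}H_{I,J}^{ij}\,D_iD_j\,g_{I,J},\qquad G=\sum_{I,J}g_{I,J}(t,x,u)H_{I,J}.
\end{equation}
The degree of $G$ may be taken equal to the degree of the right side.
\end{theorem}

The proof needs one algebraic fact.

\begin{lemma}\label{lem:casimir}
Let $V_1,\dots,V_n$ be Monge-Amp\`ere polynomials, homogeneous of degree $d\ge1$, such that $2V_l^{ij}u_{jl}=V_i$ for all $i$. Then all the $V_i$ vanish.
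\end{lemma}

\begin{proof}
At $S=\sum\xi^\alpha\otimes\xi^\alpha$ we have $\partial\hat V_l/\partial\xi^\alpha_i=2V_l^{ij}\xi^\alpha_j$. So the hypothesis becomes
\begin{equation}\label{eq:cas}
\sum_\alpha\xi^\alpha_l\,\frac{\partial\hat V_l}{\partial\xi_i^\alpha}=\hat V_i .
\end{equation}
Since $\hat V_l$ is quadratic in $\xi^1\wedge\dots\wedge\xi^d$, it satisfies $\xi^\gamma_i\,\partial\hat V_l/\partial\xi^\alpha_i=2\delta_{\alpha\gamma}\hat V_l$. Contracting \eqref{eq:cas} with $\xi^\gamma_i$ gives $2\xi_l^\gamma\hat V_l=\xi_l^\gamma\hat V_l$, so $\xi^\gamma_l\hat V_l=0$.

Differentiate this identity in $\xi_i^\gamma$, sum over $\gamma$, and use \eqref{eq:cas} again. The result is $(d+1)\hat V_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The two expressions in \eqref{eq:full} agree because $D_jH_{I,J}^{ij}=0$. The first shows that $1,x^1,\dots,x^n$ are characteristics, so $h(1)=n+1$.

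Conversely, if $h_z(1)=n+1$, then $z$ is regular of rank $n$. In adapted coordinates $Q=Q(t,x,u)$, and replacing $u$ by $\int Q\,\dd u$ makes $Q=1$. Then $F$ is a Monge-Amp\`ere polynomial with $\E(F)=0$ and $\beta^i(F)=0$. I show, by induction on the degree $d$, that any Monge-Amp\`ere polynomial $P$ with these two properties has the form $D_iD_jG^{ij}$, with $G$ as in \eqref{eq:full} of degree at most $\max(d,1)$.

If $d=0$, the two properties say that $P_{p_i}=P_u=0$. Take $G=g(t,x)u_{11}$ with $\partial^2g/(\partial x^1)^2=P$.

If $d\ge1$, let $P_d$ be the top degree part of $P$, and put $V_l=\partial P_d/\partial p_l$. The degree $d$ part of $\beta^i(P)=0$ is $2V_l^{ij}u_{jl}=V_i$. By Lemma~\ref{lem:casimir},
\[ P_d=\sum_{|I|=|J|=d}c_{I,J}(t,x,u)H_{I,J}. \]
Choose $g_{I,J}$ with $\partial_ug_{I,J}=c_{I,J}/d$. Then $\sum H^{ij}_{I,J}D_iD_jg_{I,J}$ is a Monge-Amp\`ere polynomial with top degree part $P_d$. It has both properties, being a double divergence. Subtracting it from $P$ lowers the degree.
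\end{proof}

\subsection{Linearization}
In adapted coordinates, $h_z(r)$ is the dimension of the space of $r$-jets in $x'$ of solutions of \eqref{eq:linear}. This gives the following estimate.

\begin{lemma}\label{lem:symbol}
Suppose that every ratio at $z$ satisfies a family of equations $B^{ab}(t,x')\lambda_{ab}=0$. Let $\fa\subset\R[\xi_1,\dots,\xi_k]$ be the ideal generated by the symbols $B^{ab}\xi_a\xi_b$ at $z$. Then $h_z(r)\le\dim(\R[\xi]/\fa)_{\le r}$.
\end{lemma}

\begin{proof}
Filter the ratios by their order of vanishing in $x'$ at $z$, with $t$ fixed. The lowest order Taylor term of a ratio is annihilated by $\fa$, acting by constant coefficient operators. The homogeneous polynomials of degree $j$ with this property form a space dual to $(\R[\xi]/\fa)_j$.
\end{proof}

\begin{theorem}\label{thm:linear}
For a parabolic equation \eqref{eq:main} and a point $z$, the following are equivalent:
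\begin{enumerate}
\item Near $z$ the equation is contact equivalent to a linear equation $u_t=Lu+f$.
\item $h_z(r)=\binom{n+r}{n}$ for all $r$.
\item $h_z(2)=\binom{n+2}{2}$. That is, there are $\binom{n+2}2$ characteristics $Q_\alpha$ whose Wronskian $\det(D_IQ_\alpha)_{|I|\le2}$ is non-zero at $z$.
\item $z$ is regular, and $h_z(r)>\binom{n+r}{n}-\binom{n+r-2}{n}$ for some $r\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). We need solutions of $\lambda_t+L^*\lambda=0$ with arbitrary spatial $r$-jet at a point $(t_0,x_0)$.

In the smooth category, extend $L$ to a uniformly elliptic operator whose coefficients have bounded derivatives. Solve backwards from time $t_0+\varepsilon$, with data the cut-off monomials of degree at most $r$. As $\varepsilon\to0$, the spatial $r$-jets of the solutions at $(t_0,x_0)$ tend to those of the data, so they span.

In the analytic category, extend the desired spatial jet to a formal solution. Truncate its Cauchy data on a hyperplane $x^1=\text{const}$ at order $r$, and apply the Cauchy--Kovalevskaya theorem. So (2) holds in both categories.

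Clearly (2) implies (3). If (3) holds, then $h_z(0)$ and $h_z(1)$ are maximal, so $z$ is regular and (4) holds with $r=2$.

Assume (4). The bound in (4) equals $\binom{n-1+r}{n-1}+\binom{n-2+r}{n-1}$. Since $h_z(r)\le\binom{k+r}{k}$, the rank is $k=n$. Take adapted coordinates with $Q=1$.

Suppose that, at points arbitrarily close to $z$, some derivative of the matrix $(F^{ij})$ with respect to $u$, $p$ or $S$ is non-zero. Differentiating \eqref{eq:linear} gives an equation $B^{ij}\lambda_{ij}=0$ with non-zero symbol at each such point. By Lemma~\ref{lem:symbol}, $h(r)\le\binom{n+r}{n}-\binom{n+r-2}{n}$ there. This contradicts (4), by lower semicontinuity.

So $F^{ij}=A^{ij}(t,x)$ near $z$. The function $P=F-D_iD_j(A^{ij}u)$ is then independent of $S$, and $\beta^i(P)=\E(P)=0$. Hence $P=P(t,x)$, and the equation is linear.
\end{proof}

\begin{example}\label{ex:porous}
By Proposition~\ref{prop:realize}, the characteristics of $u_t=\Delta(u+u^2)$ are exactly the harmonic functions of $x$. So $h(r)=\binom{n+r}{n}-\binom{n+r-2}{n}$ for all $r\geq2$, and the thresholds in (3) and (4) are sharp.
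\end{example}

\section{Equations with Infinitely Many Conservation Laws}\label{sec:infinite}

From here on everything is real analytic. By \eqref{eq:linear}, a ratio is determined by its Taylor series in $x'$ at one point. So at a regular point, $\cC_z$ is infinite dimensional if and only if $s\ge1$. Always $s\le k$, and by Theorem~\ref{thm:linear}, $s=n$ exactly for the linearizable equations. In the remaining cases the size of $\cC_z$ limits the degree of the non-linearity.

\begin{theorem}\label{thm:degree}
Let $z$ be a regular point of functional dimension $s$, with $1\le s\le n-1$. There are adapted coordinates in which the equation is $Qu_t=R$, where $Q$ and $R$ are Monge-Amp\`ere polynomials with
\[ \deg Q\le n-s-1,\qquad\deg R\le n-s . \]
\end{theorem}

The first step uses the freedom left in the choice of adapted coordinates.

\begin{lemma}\label{lem:CK}
If $k<n$, there are adapted coordinates in which $\deg Q\le n-k-1$.
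\end{lemma}

\begin{proof}
Regard $t,x'$ as parameters, and let $M$ be the contact manifold with coordinates $x^\mu,u,u_\mu$. Since $Q$ is a Monge-Amp\`ere polynomial in $(u_{\mu\nu})$, the form $Q\,\dd x''$ is the restriction to $1$-jet graphs of an $(n-k)$-form $\Psi$ on $M$. The $2$-jet of $z$ defines a Legendrian plane $\Pi_0$ with $\Psi|_{\Pi_0}\ne0$.

A contact transformation of $M$ depending on $(t,x')$ extends to one of $J^1$ fixing $t$ and $x'$. By \eqref{eq:transf}, it changes $\Psi$ only by a non-zero factor. In any Darboux chart on $M$, the coefficient of $\det(u_{\mu\nu})$ in $Q$ is the value of $\Psi$ on the fibers of the projection to $(x'',u)$. So it is enough to find a Darboux chart whose fibers are integral manifolds of $\Psi$ and are transverse to $\Pi_0$.

First take an auxiliary Darboux chart, with base coordinates $(y,v)$, in which $\Pi_0$ is tangent to a fiber. In this chart $\Psi$ is represented by a Monge-Amp\`ere polynomial $Q_1$, of degree $n-k\ge1$ at the base point. Being non-constant and affine on lines of rank one, $Q_1$ has a real zero $S_1$ with $\partial_\xi Q_1(S_1)\ne0$ for some $\xi$. After an affine change of $y$ and the subtraction of a quadratic polynomial from $v$, the base point is the origin, $S_1=0$ and $\xi=\dd y^n$.

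The Cauchy--Kovalevskaya theorem with parameters gives solutions $V(y;c,w)$ of $Q_1=0$ such that
\[ V=c+\sum_{\mu<n}w_\mu y^\mu,\qquad \partial V/\partial y^n=w_n\qquad\text{on }y^n=0 . \]
Their $1$-jet graphs foliate a neighborhood of the origin, and they are transverse to $\Pi_0$ because they are graphs. In the coordinates $(y,c,w)$ the contact form is $V_c\,\dd c+V_{w_\mu}\dd w_\mu$, with $V_c\ne0$. So the leaves are the fibers of a Darboux chart with base coordinates $(w,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If $k=n$, then $\deg Q=0$. If $k<n$, use Lemma~\ref{lem:CK} and $s\le k$. In both cases $\deg Q\le n-s-1$.

Suppose that the germ of $R$ at $z$ has degree $d>n-s$, and let $R_d$ be its top degree part. Every ratio satisfies $Q\lambda_t+R^{ab}\lambda_{ab}=0$, which is polynomial in $S$. Since $\deg Q<d-1$, its part of degree $d-1$ is
\begin{equation}\label{eq:top}
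R_d^{ab}\lambda_{ab}=0\qquad\text{for all }S.
\end{equation}

Fix a point of $J^1$ at which $R_d\ne0$. Let $Z\subset\C^n$ be the cone of those $\xi$ for which $\partial_\xi R_d$ is the zero polynomial. By Lemma~\ref{lem:MA}, $\hat R_d=\partial_{\xi^1}\cdots\partial_{\xi^d}R_d$ is non-zero on every basis of some $d$-plane in $\C^n$. That plane meets $Z$ only at the origin, so $\dim Z\le n-d\le s-1$.

The symbols of \eqref{eq:top} are quadrics on $\C^k$ whose common zero set is $Z\cap\C^k$. Their span therefore contains a regular sequence of length $k-s+1$. By Lemma~\ref{lem:symbol}, $h(r)$ at any point above the chosen one is at most the coefficient of $\tau^r$ in
\[ \frac{(1-\tau^2)^{k-s+1}}{(1-\tau)^{k+1}}=\frac{(1+\tau)^{k-s+1}}{(1-\tau)^{s}} . \]
This bound does not depend on the point, and the points with $R_d\ne0$ accumulate at $z$. By lower semicontinuity $h_z(r)=O(r^{s-1})$, a contradiction.
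\end{proof}

\begin{corollary}\label{cor:sub}
Let $n\ge2$. Near a regular point with $s=n-1$, the equation is contact equivalent to one of
\begin{align}
u_t&=D_aD_b\big(A^{ab}(t,x')\,u\big)+D_nY(t,x,u,u_i) && (k=n-1),\label{eq:I}\\
u_t&=D_iD_j\,g^{ij}(t,x,u) && (k=n).\label{eq:II}
\end{align}
Its characteristics are the solutions of $\lambda_t+A^{ab}\lambda_{ab}=0$ in the first case, and the common solutions of $\lambda_t+g^{ij}_u\lambda_{ij}=0$, for all $u$, in the second. For $n=2$ this covers every non-linearizable equation with infinitely many conservation laws at a regular point.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:degree} and \eqref{eq:helm}, $Q=Q(t,x,u)$. So we may assume that $Q=1$ and $\deg F=1$. If $k=n$, apply Theorem~\ref{thm:full}.

If $k=n-1$, then $F^{ab}=A^{ab}(t,x')$. Otherwise, as in the proof of Theorem~\ref{thm:linear}, Lemma~\ref{lem:symbol} would give $s\le k-1$. Lemma~\ref{lem:double} now shows that $F-D_aD_b(A^{ab}u)=D_nY$. The function $Y$ has order at most one, because $D_nY$ has order at most two. The characteristics are given by Theorem~\ref{thm:normal}.
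\end{proof}

\begin{example}
For $1\le s\le n-2$, consider
\[ u_t=\sum_{i\le s}u_{ii}+\det\,(u_{ij})_{i,j>s} \]
where the last block of the Hessian is positive definite. This has the form \eqref{eq:full}. By \eqref{eq:linear}, its characteristics are the functions $\lambda(t,x)$ that are affine in $x^{s+1},\dots,x^n$ and satisfy $\lambda_t+\sum_{i\le s}\lambda_{ii}=0$. So the functional dimension is $s$ and the degree is $n-s$.

In rank $n$, adapted coordinates are unique up to point transformations $\tilde x(t,x),\tilde u(t,x,u)$, which preserve the degree. Together with Example~\ref{ex:porous}, this shows that the bound on $\deg R$ in Theorem~\ref{thm:degree} is sharp.

This equation is not contact equivalent to a quasi-linear evolution equation. Indeed, for a quasi-linear equation, \eqref{eq:helm} shows that the characteristics depend only on $t,x,u$. Adapted coordinates are then reached by a point transformation, which preserves quasi-linearity.
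\end{example}

\section{Equations with Finitely Many Conservation Laws}\label{sec:finite}

\subsection{A Uniform Bound}
Given $r\geq1$, a positive integer $c$ can be written uniquely as $\binom{e_r}{r}+\dots+\binom{e_j}{j}$ with $e_r>\dots>e_j\ge j\ge1$. Put
\[ c^{\langle r\rangle}=\binom{e_r+1}{r+1}+\dots+\binom{e_j+1}{j+1},\qquad 0^{\langle r\rangle}=0 . \]
This is increasing in $c$. I use two theorems on homogeneous ideals in a polynomial ring over a field of characteristic zero \cite{Go}, \cite[\S3]{Gr}.

\emph{Macaulay's theorem.} A sequence $\eta$ with $\eta(0)=1$ is the Hilbert function of a graded quotient if and only if $\eta(r+1)\le\eta(r)^{\langle r\rangle}$ for all $r\ge1$. It is then attained by a lexicographic ideal with $\eta(r)^{\langle r\rangle}-\eta(r+1)$ minimal generators in degree $r+1$.

\emph{Gotzmann's theorem.} Suppose that an ideal is generated in degree $r$, and that its quotient has $\eta(r+1)=\eta(r)^{\langle r\rangle}$. Then the same equality holds in all higher degrees, and the ideal is $r$-regular. In particular, the syzygies among a basis of its degree $r$ part are generated by linear ones.

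Define
\[ c_2=\binom{n+1}{2}-1,\qquad c_{r+1}=\max\big(c_r^{\langle r\rangle}-1,0\big),\qquad N(n)=1+n+\sum_{r\ge2}c_r . \]
The sum is finite. Otherwise the lexicographic ideal with Hilbert function $1,n,c_2,c_3,\dots$ would have infinitely many minimal generators. One finds $N(1)=2$, $N(2)=6$ and $N(3)=48$.

\begin{theorem}\label{thm:finite}
For an analytic parabolic equation in $n$ space variables, there is an open dense set of points $z$ at which either $\dim\cC_z=\infty$ or $\dim\cC_z\le N(n)$.
\end{theorem}

Macaulay's theorem was used to bound the number of prolongations of a differential system by Gustavson and Le\'on S\'anchez \cite{GL}. The extra input here is that time evolution raises the order of a constraint by at most one.

\begin{proof}
It suffices to work near a regular point of rank $k\ge1$. Choose adapted coordinates on a product $U_0\times U_1$ of connected open sets, where $U_0$ carries $(t,x')$ and $U_1$ the remaining variables. By analytic continuation in $U_1$, at every point the ratios are the solution germs of a single system \eqref{eq:system} on $U_0$. Write it as $(\partial_t+A)\lambda=0$, $B_\alpha\lambda=0$.

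Let $K$ be the field of fractions of the analytic functions on $U_0$. Let $\cD=K[\partial_1,\dots,\partial_k]$, and let $\cD_j$ be the operators of order at most $j$. The map
\[ \delta C=[\partial_t+A,C] \]
is a derivation of $\cD$, and $\delta\cD_j\subset\cD_{j+1}$. Let $\cI$ be the smallest left ideal of $\cD$ that contains the $B_\alpha$ and is stable under $\delta$.

The quotient of $\cD[\partial_t]$ by the left ideal generated by $\partial_t+A$ is $\cD$, with $\partial_t$ acting by $C\mapsto\delta C-AC$. So the quotient by the left ideal of the whole system is $\cD/\cI$. By the Riquier--Janet existence theorem (see \cite{Se}), off a proper analytic subset of $U_0$ the space of analytic solution germs has dimension $\dim_K\cD/\cI$, whether finite or infinite.

Let $\cI_j=\cI\cap\cD_j$, let $\fa\subset K[\xi_1,\dots,\xi_k]$ be the ideal of symbols of $\cI$, and let $\eta$ be the Hilbert function of $K[\xi]/\fa$. Then $\dim_K\cD/\cI=\sum_r\eta(r)$. Assume that this is finite. Some $B_\alpha$ is then non-zero, so $\eta(2)\le c_2$, and of course $\eta(1)\le n$. I claim that
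\begin{equation}\label{eq:strict}
\eta(r+1)<\eta(r)^{\langle r\rangle}\qquad\text{whenever }r\ge2\text{ and }\eta(r)>0 .
\end{equation}
By induction this gives $\eta(r)\le c_r$, and the theorem follows.

Suppose that equality holds in \eqref{eq:strict} for some such $r$. Let $\fb$ be the ideal generated by $\fa_r$. By Macaulay's theorem $\fb_{r+1}=\fa_{r+1}$, and Gotzmann's theorem applies to $\fb$.

Put $\cF_j=\cD_{j-r}\cI_r$ for $j\ge r$. From $\fb_{r+1}=\fa_{r+1}$ we get $\cI_{r+1}=\cF_{r+1}$, so $\delta\cI_r\subset\cD\cI_r$. Thus $\cD\cI_r$ is stable under $\delta$. It contains the $B_\alpha$ because $r\ge2$. Hence $\cI=\bigcup_j\cF_j$.

Next, $\cF_{j+1}\cap\cD_j=\cF_j$. To see this, choose $C_\gamma\in\cI_r$ whose symbols form a basis of $\fa_r$. Modulo $\cF_j$, an element of $\cF_{j+1}$ is a sum $\sum P_\gamma C_\gamma$ with $P_\gamma\in\cD_{j+1-r}$. If it has order at most $j$, the symbols of the $P_\gamma$ form a syzygy, which is a combination of linear syzygies. Each linear syzygy lifts to an element $\sum L_\gamma C_\gamma$ of $\cI\cap\cD_r=\cI_r$. So $\sum P_\gamma C_\gamma\in\cF_j$.

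It follows that $\cI_j=\cF_j$, and hence $\fa_j=\fb_j$, for all $j\ge r$. By Gotzmann's theorem, $\eta(j)>0$ for all $j\ge r$. This contradicts the finiteness of $\sum\eta(j)$.
\end{proof}

\subsection{Examples}
By Proposition~\ref{prop:realize}, an example is specified by giving a system \eqref{eq:system}.

\begin{proposition}\label{prop:factorial}
For every $n$ there is a parabolic equation in $n$ space variables whose space of conservation laws has dimension exactly $(n+1)!$.
\end{proposition}

\begin{proof}
Identify functions on $\R^n$ with functions of $y_0,\dots,y_n$ that are invariant under translation along $(1,\dots,1)$. Let $\bar y$ be the mean of the $y_j$, and put
\[ P_e=\sum_{j=0}^n\partial_j^e,\qquad A_0=\sum_{j=0}^n(y_j-\bar y)\,\partial_j^2 . \]
The invariant functions are those killed by $P_1$. On them, $P_2$ is a Laplacian, and $A_0+P_2$ has positive definite symbol near the origin. So
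\[ \lambda_t+(A_0+P_2)\lambda=0,\qquad P_2\lambda=0 \]
is a system of the form \eqref{eq:system}. For $e\ge1$,
\[ [P_e,A_0]=e\,P_{e+1}-\frac{e}{n+1}\,P_{e-1}P_2 . \]
If a solution satisfies $P_e\lambda=0$, then applying $P_e$ to the first equation gives $P_{e+1}\lambda=0$. So $\lambda(t,\cdot)$ lies in the common kernel $\mathcal H$ of all the $P_e$, $e\geq1$. This is the space of harmonic polynomials of the symmetric group $S_{n+1}$, which has dimension $(n+1)!$ \cite{St}.

The commutator formula also shows that $A_0$ preserves $\mathcal H$. So the solutions are exactly $e^{-tA_0}\lambda_0$ with $\lambda_0\in\mathcal H$.
\end{proof}

\begin{corollary}
For analytic parabolic equations in two space variables, the dimensions of $\cC_z$ that occur on open sets are exactly $0,1,2,3,4,5,6$ and $\infty$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:finite} excludes all other values. Example~\ref{ex:porous} gives $\infty$, and Proposition~\ref{prop:factorial} gives $6$.

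For $u_t=\Delta u+u^2$, equations \eqref{eq:helm} give $Q=Q(t,x,u)$. The Hessian terms of \eqref{eq:det} give $Q_u=0$. Then $Q_t+\Delta Q+2uQ=0$ forces $Q=0$, so the dimension is $0$.

For the remaining values take $A=\mathrm{Id}$ in \eqref{eq:system}, and write $x,y$ for the space variables. Rank $k=0$ gives dimension $1$. Rank $k=1$ with $\lambda_{xx}=0$ gives $2$. In rank $k=2$, the constraints $\lambda_{xx}=\lambda_{xy}=\lambda_{yy}=0$ give $3$, and $\lambda_{xx}=\lambda_{yy}=0$ give $4$.

Finally take $k=2$ and the constraint $y\lambda_{xx}=x\lambda_{yy}$, on a domain where $xy\neq0$. Write $\lambda_{xx}=xw$ and $\lambda_{yy}=yw$. Commuting the constraint with $\partial_t+\Delta$ gives $\lambda_{xxy}=\lambda_{xyy}$, that is, $xw_y=yw_x$. So $w=W(t,\sigma)$ with $\sigma=(x^2+y^2)/2$.

The identity $(xw)_{yy}=(yw)_{xx}$ becomes $W_\sigma=xy\,W_{\sigma\sigma}$, which forces $W_\sigma=0$. Substituting in $\lambda_t+\Delta\lambda=0$, one finds that the solutions are spanned by
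\[ 1,\quad x,\quad y,\quad xy,\quad x^3+y^3-6t(x+y). \]
The dimension is $5$.
\end{proof}

\section{Further Directions}
Three questions are left open. The first is the largest finite dimension for $n\ge3$. It lies between $(n+1)!$ and $N(n)$, so between $24$ and $48$ when $n=3$. By Theorem~\ref{thm:normal} and Proposition~\ref{prop:realize}, this is now a question about the linear systems \eqref{eq:system} alone.

The second concerns the intermediate ranks $0<k<n$. There the functions $G^{ab},Y^\mu$ in \eqref{eq:normal} are constrained by the requirement that the right side have order two. A parameterization by free functions, like \eqref{eq:full} and \eqref{eq:I}, would be useful.

The third concerns the weakly parabolic equations of \cite{M1} that have no evolutionary form, which are not treated here. Their behavior is different. For instance, the Heisenberg sub-Laplace equation is self-adjoint and has commuting translation symmetries, whose odd order products give conservation laws of arbitrarily high order.

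\end{document}
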